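\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\ee}{\mathbf{e}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}
\title{\bf LOGARITHMIC STABILITY IN CORROSION DETECTION: ROUGH BOUNDARIES AND SHARP RATES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
We show that one electrostatic measurement determines a H\"older continuous corrosion coefficient with a global \emph{single log} modulus of continuity on every Lipschitz boundary, and also on a class of fractal boundaries, in any dimension. The modulus previously known for Lipschitz boundaries was of \emph{log-log} type. We also find the best power of the logarithm for $C^{1,1}$ boundaries in all dimensions and for Lipschitz boundaries in the plane. The applied current is allowed to change sign.

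\section{Introduction}

Let a conductor occupy a bounded domain $\Om\subset\R^n$, $n\ge2$, whose boundary consists of an accessible part $\G_A$ and of an inaccessible, corroded part $\G_I$. A current $g$ applied on $\G_A$ induces a potential $u$ which solves
\begin{equation}\label{P}
\begin{cases}
\Delta u=0 &\text{in }\Om,\\
\partial_\nu u=g &\text{on }\G_A,\\
\partial_\nu u+\gamma u=0 &\text{on }\G_I.
\end{cases}
\end{equation}
We ask how accurately the corrosion coefficient $\gamma$ is determined when $u|_{\G_A}$ is known, for one current $g$, up to an error $\eps$.

The usual approach has two steps. One continues the Cauchy data from $\G_A$ to $\G_I$, at the price of a logarithm, and then one divides $\partial_\nu u$ by $u$. The cost of the division is governed by the rate at which $u$ may vanish on the surface balls $\Delta_r(x_0)$. In this way Sincich \cite{S14} proved, for Lipschitz coefficients, a \emph{log} estimate when $\G_I$ is $C^{1,1}$ and a \emph{log-log} estimate when $\G_I$ is Lipschitz. In the first case a doubling inequality makes the rate polynomial. In the second the available bound is
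\begin{equation}\label{exprate}
\int_{\Delta_r(x_0)}u^2\ge\exp(-Kr^{-K}),
\end{equation}
and the division produces a second logarithm.

Our first goal is to remove that logarithm. For coefficients bounded in $C^{0,\alpha}$ we prove
\begin{equation}\label{intro}
\|\gamma_1-\gamma_2\|_{L^\infty}\le C|\log\eps|^{-\alpha\vartheta},
\end{equation}
where $\vartheta>0$ depends only on the geometry. The estimate holds in Lipschitz domains and, more generally, in nontangentially accessible domains with Ahlfors regular boundary, such as the von Koch snowflake. We do not improve \eqref{exprate}. Instead we observe that, at depth $s$ inside $\Om$, the difference of the two potentials is still exponentially small, of order $\exp(-cs^a|\log\eps|)$, so that it can compete with \eqref{exprate} there. The main point is to prove that, if $\gamma_2-\gamma_1\ge r$ on $\Delta_r(x_0)$, then the potentials differ appreciably, relative to their own size, at a depth $s$ which is a \emph{power} of $r$.

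Our second goal is the best exponent. We show that \eqref{intro} holds with $\vartheta=1$ if $\G_I$ is $C^{1,1}$, and with $\vartheta=\frac2\pi\arctan\frac1M$ if $n=2$ and the boundary has Lipschitz constant $M$. Neither value can be increased. Thus the zeros of $u$ have no effect on these rates, and the roughness of the boundary affects only the power of the logarithm. We do not determine the best power for Lipschitz boundaries when $n\ge3$.

We recall the related literature. Global logarithmic estimates for sufficiently smooth planar conductors were obtained in \cite{ADR,CFJL}, and \cite{ADR} shows that a logarithm is unavoidable. Explicit rates in the disc and in the annulus were derived from Hardy--Sobolev inequalities in \cite{CF,Fe}. Uniqueness for bounded coefficients in planar Lipschitz domains is proved in \cite{BBL}. For the surface impedance in acoustic scattering, the log estimate for $C^{1,1}$ obstacles is in \cite{S06} and the log-log estimate for Lipschitz ones is in \cite{ASV}. In \cite{S06,S14} the exponent of the single logarithm depends on the doubling constant, and hence on the solution. An estimate up to the edge of $\G_I$, with three logarithms and for $C^3$ domains, is given in \cite{CJ}; Theorem \ref{rough} gives one logarithm up to the edge as well. For more recent work on unique continuation under Robin conditions see \cite{LW,Li}. For the linear Cauchy problem, the dependence of the logarithmic exponent on the boundary was studied in \cite{Bo,BD}.

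Section \ref{sec2} contains the hypotheses and the statements. Section \ref{sec3} collects estimates for the direct problem. In Subsection \ref{sub1} we prove \eqref{intro}; the key step is the boundary layer estimate of Proposition \ref{layer}. In Subsection \ref{sub2} we obtain the sharp rates by means of the weighted continuation estimate of Proposition \ref{decay}. Subsection \ref{sub3} is devoted to the examples.

\section{Main Results}\label{sec2}

\subsection{Notation and definitions}

The set $\G_A$ is relatively open in $\partial\Om$ and $\G_I=\partial\Om\setminus\G_A$. We write $d(x)=\operatorname{dist}(x,\partial\Om)$ and
\begin{gather*}
\Om_\rho(x)=\Om\cap B_\rho(x),\qquad \Delta_\rho(x)=\partial\Om\cap B_\rho(x),\\
\Sigma_t=\{x\in\Om: d(x)<t\},\qquad
\G_I^\rho=\{x\in\G_I:\operatorname{dist}(x,\G_A)>\rho\}.
\end{gather*}

\begin{definition}\label{defrough}
Let $r_0>0$, $M_0\ge2$ and $n-1\le\beta<n$, and let $\sigma$ be the $\beta$-dimensional Hausdorff measure on $\partial\Om$. We call $\Om$ \emph{admissible with constants} $r_0,M_0,\beta$ if the following hold for all $y\in\partial\Om$ and $0<\rho\le r_0$.
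\begin{itemize}
\item[(a)] Each of $B_\rho(y)\cap\Om$ and $B_\rho(y)\setminus\overline\Om$ contains a ball of radius $\rho/M_0$.
\item[(b)] Any $x,x'\in\Om$ with $|x-x'|\le r_0$ are joined in $\Om$ by a curve of length at most $M_0|x-x'|$ whose points $z$ satisfy $M_0d(z)\ge\min\{|z-x|,|z-x'|\}$.
\item[(c)] $M_0^{-1}\rho^\beta\le\sigma(\Delta_\rho(y))\le M_0\rho^\beta$.
\end{itemize}
\end{definition}

\begin{definition}\label{deflip}
We call $\Om$ \emph{Lipschitz with constants} $r_0,M>0$ if every $y\in\partial\Om$ is the origin of a Cartesian system in which
\[
\Om\cap B_{r_0}=\{x\in B_{r_0}:x_n>\varphi(x')\},\qquad \varphi(0)=0,\quad \operatorname{Lip}\varphi\le M .
\]
We say that $\G_I$ is \emph{of class} $C^{1,1}$ if, for $y\in\G_I^{r_0}$, one can also arrange that $\operatorname{Lip}\nabla\varphi\le M/r_0$.
\end{definition}

A Lipschitz domain is admissible with $\beta=n-1$, with $M_0=M_0(n,M)$ and with $r_0$ reduced by a factor depending on $n,M$. The snowflake is admissible with $\beta=\log4/\log3$.

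We set $\kappa=n-\beta\in(0,1]$. All boundary integrals are taken with respect to $\sigma$. Functions of $H^1(\Om)$ have traces in $L^2(\partial\Om)$, see Lemma \ref{poincare}. We say that $v\in H^1(\Om)$ is \emph{harmonic with flux} $f\in L^2(\partial\Om)$ if
\begin{equation}\label{weak}
\int_\Om\nabla v\cdot\nabla\phi=\int_{\partial\Om}f\phi\qquad\text{for all }\phi\in H^1(\Om).
\end{equation}
A weak solution of \eqref{P} is a function $u$ which is harmonic with flux $g-\gamma u$, where $g$ and $\gamma$ are extended by zero to $\partial\Om$.

\subsection{Assumptions and a-priori information}

\noindent\textbf{Assumption on the domain.}
The connected open set $\Om$ is admissible, it has diameter at most $d_0$, and $\Delta_{r_0}(P)\subset\G_A$ for some $P\in\partial\Om$.

\smallskip\noindent\textbf{Assumption on $\gamma$.}
The coefficients $\gamma_1,\gamma_2$ are real and, for given $0<\alpha\le1$ and $\gamma_0\ge1$,
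\begin{equation}\label{hypgamma}
\|\gamma_i\|_{C^{0,\alpha}(\G_I)}\le\gamma_0,\qquad i=1,2 .
\end{equation}

\noindent\textbf{Assumption on $g$.}
The current is real and, for a given $E>0$,
\begin{equation}\label{hypg}
\|g\|_{L^2(\G_A)}\le E,\qquad \sup_{\|\phi\|_{H^1(\Om)}\le1}\int_{\G_A}g\phi\ge E^{-1}.
\end{equation}
Every nonzero $g\in L^2(\G_A)$ satisfies \eqref{hypg} for some $E$.

\smallskip
The \emph{a priori data} are $n,r_0,M_0,\beta,d_0,\alpha,\gamma_0,E$, and also $M$ when $\Om$ is Lipschitz. The letters $C,c$ denote positive constants depending only on them. So does $r_1$, which is a radius much smaller than $\min\{1,r_0\}$ and may be reduced from one statement to the next. A constant is \emph{structural} if it depends only on $n,M_0,\beta$.

\subsection{The main results}

In the first two theorems the above assumptions are in force, $u_i$ is any weak solution of \eqref{P} with $\gamma=\gamma_i$, and
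\begin{equation}\label{err}
\|u_1-u_2\|_{L^2(\Delta_{r_0}(P))}\le\eps,\qquad 0<\eps<1 .
\end{equation}

\begin{theorem}\label{rough}
There is a structural constant $\vartheta>0$ such that
\[
\|\gamma_1-\gamma_2\|_{L^\infty(\G_I^{r_0})}\le C|\log\eps|^{-\alpha\vartheta}.
\]
In particular this holds in every Lipschitz domain, with $\vartheta=\vartheta(n,M)$. If the extensions by zero satisfy $\|\gamma_1-\gamma_2\|_{C^{0,\alpha}(\partial\Om)}\le2\gamma_0$, then $\G_I^{r_0}$ can be replaced by $\G_I$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $\Om$ be Lipschitz with constants $r_0,M$, and suppose that
\begin{itemize}
\item[\rm(i)] $\G_I$ is of class $C^{1,1}$ and $\theta=1$, or
\item[\rm(ii)] $n=2$ and $\theta=\frac2\pi\arctan\frac1M$.
\end{itemize}
Then
\[
\|\gamma_1-\gamma_2\|_{L^\infty(\G_I^{r_0})}\le C|\log\eps|^{-\alpha\theta}.
\]
\end{theorem}

\begin{theorem}\label{optimal}
Let $0<\alpha\le1$. Let either $n\ge2$ and $\theta=1$, or $n=2$ and $0<\theta<1$. There are a domain $\Om$ with two boundary components $\G_A,\G_I$, a smooth current $g\ne0$, and positive coefficients $\bar\gamma,\bar\gamma_k$, bounded in $C^{0,\alpha}(\G_I)$, whose potentials satisfy
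\[
\|\bar u_k-\bar u\|_{L^2(\G_A)}\le\eps_k\to0,\qquad
\|\bar\gamma_k-\bar\gamma\|_{L^\infty(\G_I)}\ge c|\log\eps_k|^{-\alpha\theta}.
\]
If $\theta=1$, then $\Om$ is a spherical shell. If $\theta<1$, then $\Om$ is Lipschitz with any constant $M>\cot(\pi\theta/2)$ and a suitable $r_0$.
\end{theorem}

Hence the modulus in case (i) is optimal up to the constant $C$. Letting $\theta$ decrease to $\frac2\pi\arctan\frac1M$ in Theorem \ref{optimal}, we also see that no exponent larger than that of case (ii) is valid for all planar domains with Lipschitz constant $M$.

\section{The direct problem}\label{sec3}

We shall use two consequences of Definition \ref{defrough}.
\begin{itemize}
\item[(G1)] For $x\in\overline\Om$ and $\rho\le r_0$ there is $x^\rho\in\Om$ with $|x-x^\rho|\le2\rho$ and $d(x^\rho)\ge\rho/M_0$.
\item[(G2)] If $x,x'\in\Om$, $|x-x'|\le8\rho\le r_0$ and $d(x),d(x')\ge\rho/(2M_0)$, then $x,x'$ are joined in $\Om$ by a curve of length at most $8M_0\rho$ on which $d\ge\rho/(4M_0^2)$.
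\end{itemize}
For (G1), take $x^\rho=x$ if $d(x)\ge\rho$, and otherwise use (a) at a nearest boundary point. For (G2), apply the bound in (b) to the points of the curve which are farther than $\rho/(4M_0)$ from both ends.

Inequalities of the following kind are well known; see \cite{DDEMM} for the Robin problem in rough domains. We include the short proof.

\begin{lemma}\label{poincare}
The trace operator is bounded from $H^1(\Om)$ to $L^2(\partial\Om)$, with norm at most $C$. There is a structural $K\ge2$ such that, for $v\in H^1(\Om)$, $y\in\partial\Om$, $\rho\le r_1$ and $D=B_{\rho/(2M_0)}(y^\rho)$,
\begin{align}
\int_{\Om_\rho(y)}v^2&\le C\rho^\kappa\int_{\Delta_\rho(y)}v^2+C\rho^2\int_{\Om_{K\rho}(y)}|\nabla v|^2,\label{p1}\\
\rho^\kappa\int_{\Delta_\rho(y)}v^2&\le C\int_Dv^2+C\rho^2\int_{\Om_{K\rho}(y)}|\nabla v|^2.\label{p2}
\end{align}
If $v$ is harmonic with flux $f$, then also
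\begin{equation}\label{cacc}
\rho^2\int_{\Om_\rho(y)}|\nabla v|^2\le C\int_{\Om_{2\rho}(y)}v^2+C\rho^2\int_{\Delta_{2\rho}(y)}|fv|.
\end{equation}
\end{lemma}

\begin{proof}
By (b) and Jones' theorem \cite{J}, functions of $H^1(\Om)$ extend to $H^1(\R^n)$. So $C^\infty(\overline\Om)$ is dense and we may take $v$ smooth in \eqref{p1}, \eqref{p2}. For $x\in\overline\Om\cap B_\rho(y)$ let $\rho_j=2^{-j}\rho$, $D_0=D$ and $D_j=B_{\rho_j/(2M_0)}(x^{\rho_j})$ for $j\ge1$. By (G2), $D_j$ and $D_{j+1}$ are linked by a bounded number of well overlapping balls of radius $\rho_j/(8M_0^2)$ contained in $\Om$. The Poincar\'e inequality in these balls gives, for the mean values,
\[
|v_{D_j}-v_{D_{j+1}}|^2\le C\rho_j^{2-n}\int_{\Om_{K\rho_j/2}(x)}|\nabla v|^2 .
\]
Moreover $v_{D_j}\to v(x)$. By Minkowski's inequality, Fubini's theorem and (c),
\[
\|v-v_D\|_{L^2(\Delta_\rho(y))}\le C\sum_{j\ge0}\rho_j^{1-\kappa/2}\|\nabla v\|_{L^2(\Om_{K\rho}(y))}
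\le C\rho^{1-\kappa/2}\|\nabla v\|_{L^2(\Om_{K\rho}(y))}.
\]
The same computation with the Lebesgue measure bounds $\|v-v_D\|_{L^2(\Om_\rho(y))}$ by $C\rho\|\nabla v\|_{L^2(\Om_{K\rho}(y))}$. Since $|D|$, $|\Om_\rho(y)|$ and $\rho^\kappa\sigma(\Delta_\rho(y))$ are comparable, \eqref{p1} and \eqref{p2} follow. The trace bound follows from \eqref{p2} by a covering. For \eqref{cacc}, test \eqref{weak} with $v$ times the square of a cutoff function.
\end{proof}

\begin{corollary}\label{cor}
Let $t\le r_1$, and let either $\psi=1$ or $\psi(x)=e^{-|x-x_0|/h}$ with $h\ge t$. For $v\in H^1(\Om)$,
\begin{align}
\int_{\Sigma_t}v^2&\le Ct^\kappa\|v\|^2_{H^1(\Om)},\label{l1}\\
t^\kappa\int_{\partial\Om}v^2\psi&\le C\int_{\Om\setminus\Sigma_{t/(2M_0K)}}v^2+Ct^2\int_{\Sigma_t}|\nabla v|^2\psi.\label{l2}
\end{align}
If $v$ is harmonic with flux $f$, then
\begin{equation}\label{l3}
t^2\int_{\Sigma_t}|\nabla v|^2\psi\le C\int_{\Sigma_{4t}}v^2\psi+Ct^\kappa\int_{\partial\Om}(v^2+f^2)\psi .
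\end{equation}
\end{corollary}

\begin{proof}
For \eqref{l1} and \eqref{l3}, sum \eqref{p1} and \eqref{cacc} with $\rho=2t$ over a maximal $t$-separated subset of $\partial\Om$. For \eqref{l2}, sum \eqref{p2} with $\rho=t/K$ over a maximal $\rho$-separated subset. The balls involved have bounded overlap, and on each of them $\psi$ varies by a bounded factor.
\end{proof}

The next regularity result is needed only for Theorem \ref{sharp}.

\begin{lemma}\label{holder}
Let $\Om$ be Lipschitz, $y\in\partial\Om$ and $\rho\le r_1$. Let $v\in H^1(\Om_{2\rho}(y))$ be harmonic and satisfy $\partial_\nu v+\gamma v=f$ weakly on $\Delta_{2\rho}(y)$, with $|\gamma|\le\gamma_0$. Then, for some $\mu\in(0,1)$ depending only on the a priori data,
\[
\sup_{\Om_\rho(y)}|v|+\rho^\mu[v]_{C^{0,\mu}(\Om_\rho(y))}\le C\big(\rho^{-n/2}\|v\|_{L^2(\Om_{2\rho}(y))}+\rho\|f\|_{L^\infty(\Delta_{2\rho}(y))}\big).
\]
If in addition $\G_I$ is $C^{1,1}$, $y\in\G_I^{r_0}$, $\gamma$ satisfies \eqref{hypgamma} and $f=0$, then $\rho\sup_{\Om_\rho(y)}|\nabla v|$ obeys the same bound.
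\end{lemma}

\begin{proof}
Flatten the boundary by a bi-Lipschitz map, write the boundary integrals as integrals of vertical derivatives, and reflect evenly. One obtains a divergence form equation with bounded coefficients and data, to which the De Giorgi--Nash--Moser estimate \cite[Theorem 8.24]{GT} applies. In the second situation $\partial_\nu v=-\gamma v$ is therefore H\"older continuous, and the Schauder estimate for the conormal problem \cite[Chapter 5]{Lie} bounds the gradient.
\end{proof}

\section{The inverse problem}\label{sec4}

Throughout Subsections \ref{sub1} and \ref{sub2} we put
\[
w=u_1-u_2,\qquad\lambda=\gamma_2-\gamma_1,\qquad L=|\log\eps| .
\]
Thus $w$ is harmonic with flux $\lambda u_1-\gamma_2w$, which vanishes on $\G_A$. By \eqref{weak} and \eqref{hypg}, $\|u_i\|_{H^1(\Om)}\ge c$. Dividing $u_1,u_2,g$ by the larger of these two norms, and exchanging the indices if necessary, we may assume that
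\begin{equation}\label{norm}
\|u_2\|_{H^1(\Om)}\le\|u_1\|_{H^1(\Om)}=1,\quad\|g\|_{L^2(\G_A)}\le C,\quad\|w\|_{L^2(\Delta_{r_0}(P))}\le Ce^{-L}.
\end{equation}
The lower bound in \eqref{hypg} will not be used again.

\subsection{The rough corroded boundary case}\label{sub1}

We use the three spheres inequality in the form proved in \cite{KM}. For concentric balls of radii $\rho_1<\rho_2<\rho_3$ and $v$ harmonic in the largest,
\begin{equation}\label{three}
\sup_{B_{\rho_2}}|v|\le\Big(\sup_{B_{\rho_1}}|v|\Big)^{\tau_0}\Big(\sup_{B_{\rho_3}}|v|\Big)^{1-\tau_0},
\end{equation}
where $\tau_0\in(0,1)$ depends only on $n$ and on the ratios of the radii.

The first four statements below extend to admissible domains estimates which are familiar in Lipschitz ones \cite{ABRV,ARRV,ASV,MR,S14}. We begin with a local estimate for the Cauchy problem.

\begin{lemma}\label{cauchy}
There are structural $K_1>1$ and $\tau\in(0,1)$ with the following property. Let $v$ be harmonic with flux $f$, let $z\in\Om$ with $\rho=d(z)\le r_1$, and set
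\[
b(z)^2=\rho^{-\beta}\int_{\Delta_{K_1\rho}(z)}(v^2+f^2),\qquad
m(z)^2=b(z)^2+\rho^{-n}\int_{\Om_{K_1\rho}(z)}v^2 .
\]
Then $|v(z)|\le Cb(z)^\tau m(z)^{1-\tau}$.
\end{lemma}

\begin{proof}
Take $K_1=4K+13$, write $b,m$ for $b(z),m(z)$, and assume $m>0$. Let $y\in\partial\Om$ satisfy $|y-z|=\rho$. Let $\phi\in C_c^\infty(B_{5\rho}(y))$ with $|\phi|+\rho|\nabla\phi|+\rho^2|\Delta\phi|\le1$.

For $0<s\le1$ put $t=s\rho$ and $T=\Sigma_t\cap B_{5\rho}(y)$. The set $T$ is covered by the balls of radius $2t$ centred on a maximal $t$-separated subset of $\Delta_{6\rho}(y)$. By (c) there are at most $Cs^{-\beta}$ of them. Hence, by \eqref{p1} and \eqref{cacc},
\[
|T|\le Cs^\kappa\rho^n,\qquad\int_T|\nabla v|^2\le C\rho^{n-2}m^2,\qquad\int_Tv^2\le C\rho^n(b^2+s^2m^2).
\]
Let $\chi=\min\{1,(2d/t-1)_+\}$ in $\Om$. The field $\chi v\nabla\phi$ has compact support in $\Om$, so its divergence has integral zero. Together with \eqref{weak} this gives
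\[
\int_\Om v\Delta\phi=\int_T(1-\chi)(v\Delta\phi+\nabla v\cdot\nabla\phi)-\int_Tv\nabla\chi\cdot\nabla\phi-\int_{\partial\Om}f\phi .
\]
By the Cauchy--Schwarz inequality, $\rho^{2-n}|\int_\Om v\Delta\phi|\le C(b/s+s^{\kappa/2}m)$. We choose $s=(b/m)^{1/2}$, or let $s\to0$ if $b=0$, and get
\begin{equation}\label{almost}
\rho^{2-n}\Big|\int_\Om v\Delta\phi\Big|\le Cb',\qquad b'=(b/m)^{\kappa/4}m\le m .
\end{equation}

Extend $v$ by zero outside $\Om$, and let $V$ be its convolution with a radial mollifier of radius $\rho/(2M_0)$. In $B_{4\rho}(y)$ we have $|V|\le Cm$ and, by \eqref{almost}, $\rho^2|\Delta V|\le Cb'$. The mean value property gives $V(z)=v(z)$. By (a), $V=0$ in a ball $B_{\rho/(2M_0)}(z')$ with $z'\in B_\rho(y)$. Let $V_0$ be harmonic in $B_{3\rho}(z')$ with the boundary values of $V$. By the maximum principle, $|V_0|\le Cm$ and $|V-V_0|\le Cb'$. As $|z-z'|<2\rho$, the lemma follows from \eqref{three} for $V_0$, with radii $\rho/(2M_0),2\rho,3\rho$.
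\end{proof}

For $x\in\Om$ we write $Q(x)=B_{d(x)/4}(x)$.

\begin{lemma}\label{chain}
There is a structural $a\ge1$ such that, if $v$ is harmonic in $\Om$, $\|v\|_{L^2(\Om)}\le2$, $t\le r_1$ and $x,x'\in\Om\setminus\Sigma_t$, then
\[
\sup_{Q(x')}|v|\le Ct^{-n/2}\Big(\sup_{Q(x)}|v|\Big)^{ct^a}.
\]
\end{lemma}

\begin{proof}
Let $\rho_j=2^{-j}r_0/8$, and let $j_*$ be the last index with $\rho_{j}\ge t$. Property (G2) applies to consecutive points of the list $x,x^{\rho_{j_*}},\dots,x^{\rho_0}$, and of the corresponding list for $x'$. Since $\Om$ is connected and has diameter at most $d_0$, one can go from $x$ to $x'$ through at most $C$ points $\xi_i\in\Om$ with $|\xi_i-\xi_{i+1}|\le2\rho_0$. Then (G2) applies to consecutive points $\xi_i^{\rho_0}$ too. Subdividing all these curves, we find $z_0=x,\dots,z_J=x'$ with
\[
|z_{j+1}-z_j|\le d(z_j)/8,\qquad d(z_j)\ge ct,\qquad J\le a'\log(1/t)+C,
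\]
where $a'$ is structural. On the balls $B_{3d(z_j)/4}(z_j)$ we have $|v|\le H:=Ct^{-n/2}$, and we may take $H\ge1$. Put $q_j=H^{-1}\sup_{Q(z_j)}|v|\le1$. Since $Q(z_{j+1})\subset B_{d(z_j)/2}(z_j)$, inequality \eqref{three} gives $q_{j+1}\le q_j^{\tau_0}$ with $\tau_0=\tau_0(n)$. It remains to note that $\tau_0^J\ge ct^a$ for a structural $a$.
\end{proof}

\begin{theorem}\label{small}
If $t\le r_1$ and $x\in\Om\setminus\Sigma_t$, then
\[
|w(x)|+|\nabla w(x)|\le Ct^{-n}\exp(-cLt^a).
\]
\end{theorem}

\begin{proof}
Fix a small $\rho$ depending only on the a priori data. Lemma \ref{cauchy} and \eqref{norm} give $|w|\le Ce^{-\tau L}$ on $Q(P^\rho)$. Reduce $r_1$ below $\rho/M_0$, then apply Lemma \ref{chain} and the interior gradient estimate in $Q(x)$.
\end{proof}

\begin{theorem}\label{lower}
If $x_0\in\partial\Om$, $r\le r_1$ and $\Delta_r(x_0)\subset\G_I$, then
\[
\int_{\Delta_r(x_0)}u_1^2\ge\exp(-Cr^{-a-1}).
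\]
\end{theorem}

\begin{proof}
Testing the equation with $u_1$ gives $\|\nabla u_1\|^2_{L^2(\Om)}\le C\|u_1\|_{L^2(\partial\Om)}$. Let $Y$ be the maximum of $|u_1|$ on $\Om\setminus\Sigma_{t/(2M_0K)}$. By \eqref{l1} and \eqref{l2},
\[
1=\|u_1\|^2_{H^1(\Om)}\le C(t^\kappa+Y^2+t^{1/2}+t^{-1/2}Y).
\]
Fixing $t$ small, we find a point $\bar x$ with $d(\bar x)\ge c$ and $|u_1(\bar x)|\ge c$.

Let $\rho=r/(5K_1)$ and $x=x_0^\rho$. For $z\in Q(x)$ we have $d(z)\ge cr$ and $B_{K_1d(z)}(z)\subset B_r(x_0)$. On $\Delta_r(x_0)$ the flux of $u_1$ is $-\gamma_1u_1$. Lemmas \ref{chain} and \ref{cauchy} therefore yield
\[
c\le|u_1(\bar x)|\le Cr^{-n/2}\big(Cr^{-n/2}\|u_1\|^\tau_{L^2(\Delta_r(x_0))}\big)^{cr^a}.
\]
Taking logarithms and using $\log(1/r)\le1/r$, we obtain the assertion.
\end{proof}

We come to the main step. Even if the boundary values of a harmonic function are as small as $e^{-N}$, they control it \emph{linearly} in a layer whose thickness is only polynomially small in $N$. The use of Cauchy estimates to reduce growth near a hypersurface has a precedent in Logunov's hyperplane lemma \cite{Lo}. That lemma relies on the almost monotonicity of the doubling index, which we do not have here.

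\begin{proposition}\label{layer}
There is a structural $p>0$ with the following property. Let $v$ be harmonic with flux $f$ and $\|v\|_{H^1(\Om)}\le1$. Let $\psi(x)=e^{-|x-x_0|/h}$ with $0<h\le r_1$, let $N\ge1$, and let
\[
I\ge\max\Big\{e^{-N},\ \int_{\partial\Om}(v^2+f^2)\psi\Big\}.
\]
Then, with $C$ independent of $x_0,h,N,I$,
\[
\int_{\Sigma_t}(v^2+t^2|\nabla v|^2)\psi\le Ct^\kappa I\qquad\text{for }0<t\le\tfrac14hN^{-p}.
\]
\end{proposition}

\begin{proof}
For $0<t\le h$ consider the nondecreasing function
\[
S(t)=1+\frac1I\sup_{0<s\le t}s^{-\kappa}\int_{\Sigma_s}v^2\psi .
\]
By \eqref{l1}, $S(h)\le Ce^N$. Put $\Lambda=K_1+1$, let $s\le t\le h/\Lambda$, and let $T=\Sigma_s\setminus\Sigma_{s/2}$. For $z\in T$, the weight $\psi$ varies by a bounded factor on $B_{K_1s}(z)$, and $\Om_{K_1s}(z)\subset\Sigma_{\Lambda s}$. In the notation of Lemma \ref{cauchy}, Fubini's theorem gives
\[
\int_Tb^2\psi\le Cs^\kappa I,\qquad
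\int_Tm^2\psi\le Cs^\kappa I+C\int_{\Sigma_{\Lambda s}}v^2\psi\le Cs^\kappa I\,S(\Lambda t).
\]
By that lemma and H\"older's inequality, $\int_Tv^2\psi\le Cs^\kappa I\,S(\Lambda t)^{1-\tau}$. The integral of $v^2\psi$ over $\Sigma_{s/2}$ is at most $(s/2)^\kappa I\,S(t)$. Adding, and taking the supremum in $s$, we get
\[
S(t)\le1+2^{-\kappa}S(t)+CS(\Lambda t)^{1-\tau}.
\]
Since $1\le S<\infty$ and $\kappa>0$, it follows that $S(t)\le CS(\Lambda t)^{1-\tau}$. By iteration,
\[
\log S(\Lambda^{-j}h)\le C+(1-\tau)^jN,\qquad j=0,1,\dots
\]
Let $p=\log\Lambda/|\log(1-\tau)|$, and let $j$ be the largest integer with $\Lambda^j\le N^p$. Then $(1-\tau)^{j+1}N\le1$, whence $S(hN^{-p})\le C$. This is the bound for $v$. The bound for $\nabla v$ follows from \eqref{l3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rough}]
Let $x_0\in\G_I^{r_0}$, or $x_0\in\G_I$ under the additional hypothesis, and suppose that $\delta=|\lambda(x_0)|>0$. Set
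\begin{equation}\label{defr}
r=\frac{r_1}4\Big(\frac\delta{4\gamma_0}\Big)^{1/\alpha}\le\frac{r_1}4 .
\end{equation}
Since $2\gamma_0r^\alpha\le\delta/2$, H\"older continuity shows that
\begin{equation}\label{sign}
\lambda\text{ has constant sign and }|\lambda|\ge r^\alpha\ge r\quad\text{on }\Delta_r:=\Delta_r(x_0).
\end{equation}
In particular $\Delta_r\subset\G_I$. It suffices to prove that $r\le CL^{-\vartheta}$. The constants in the following steps are not affected by a further reduction of $r_1$, so we may suppose $r$ small with respect to them.

\emph{Step 1: choice of the weight.} Let
\[
N=r^{-a-2},\qquad h=r/N,\qquad\psi=e^{-|x-x_0|/h},\qquad I=\int_{\Delta_r}(u_1^2+u_2^2)\psi .
\]
Then $\psi\le e^{-N}$ outside $B_r(x_0)$, while $\psi\ge e^{-N/2}$ in $B_{r/2}(x_0)$. Theorem \ref{lower} gives
\begin{equation}\label{Ilow}
I\ge e^{-N/2-CrN}\ge e^{-3N/4},\qquad\text{and hence}\qquad e^{-N}\le r^2I .
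\end{equation}
By \eqref{norm} and \eqref{Ilow}, the fluxes $f_i=g-\gamma_iu_i$ satisfy $\int_{\partial\Om}(u_i^2+f_i^2)\psi\le CI$. So Proposition \ref{layer} applies to $u_1$ and $u_2$, with $CI$ in place of $I$.

Let $t_0=\frac14hN^{-p}$. Choose a structural $q$ so large that, for all $r\le1/4$, the number $s=r^q$ satisfies
\begin{equation}\label{defs}
s\le s^{\kappa/2}\le r^2ht_0^2 .
\end{equation}
Using the proposition with $t=s$ for the functions and with $t=t_0$ for their gradients, we find
\begin{equation}\label{inlayer}
\int_{\Sigma_s}u_i^2\psi\le Cs^\kappa I,\qquad\int_{\Sigma_s}|\nabla u_i|^2\psi\le Ct_0^{-2}I .
\end{equation}

\emph{Step 2: an integral identity.} Let $F=u_2\nabla u_1-u_1\nabla u_2=u_2\nabla w-w\nabla u_2$. Test the equation of $u_1$ with $u_2\psi$, that of $u_2$ with $u_1\psi$, and subtract:
\[
\int_{\partial\Om}\lambda u_1u_2\psi=\int_\Om F\cdot\nabla\psi+\int_{\G_A}gw\psi .
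\]
The boundary integrals outside $\Delta_r$ are at most $Ce^{-N}\le Cr^2I$ in absolute value. Since $u_1^2+u_2^2=w^2+2u_1u_2$, we infer from \eqref{sign} that
\begin{equation}\label{key}
rI\le C\int_{\partial\Om}w^2\psi+\frac2h\int_\Om|F|\psi+Cr^2I .
\end{equation}

\emph{Step 3: conclusion.} Let $\eta$ be the maximum of $|w|+|\nabla w|$ on $\Om\setminus\Sigma_{s/(2M_0K)}$. We use the first expression of $F$ in $\Sigma_s$ and the second elsewhere. By \eqref{inlayer}, \eqref{norm} and \eqref{defs},
\[
\frac1h\int_\Om|F|\psi\le C\frac{s^{\kappa/2}}{ht_0}I+C\frac\eta h\le Cr^2I+C\frac\eta s .
\]
Likewise, by \eqref{l2},
\[
\int_{\partial\Om}w^2\psi\le Cs^{-\kappa}\eta\|w\|_{L^1(\Om)}+Cs^{2-\kappa}t_0^{-2}I\le C\frac\eta s+Cr^2I .
\]
The terms $Cr^2I$ are absorbed by the left side of \eqref{key}. Then \eqref{Ilow} and Theorem \ref{small} give
\[
re^{-N}\le rI\le C\frac\eta s\le Cs^{-n-1}\exp(-cLs^a).
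\]
Taking logarithms, $Lr^{aq}\le C(N+\log(1/r))\le Cr^{-a-2}$. Thus $r\le CL^{-\vartheta}$ with the structural exponent $\vartheta=(aq+a+2)^{-1}$.
\end{proof}

\subsection{The $C^{1,1}$ case and the planar Lipschitz case}\label{sub2}

We now assume the hypotheses of Theorem \ref{sharp}. Fix $x_0\in\G_I^{r_0}$ and use the coordinates of Definition \ref{deflip}, so that $x_0=0$. We omit this centre from the notation and set
\[
U(\rho)=\sup_{\Om_\rho}|u_1|,\qquad W(\rho)=\sup_{\Om_\rho}|w| .
\]
By Lemma \ref{holder} and interior estimates, both are at most $C$ for $\rho\le r_0/2$.

The next proposition is essentially known. Its proof follows \cite{S14} in dividing by a positive solution, \cite{AE} in flattening a $C^{1,1}$ boundary, and \cite{AlE} in the use of quasiconformal maps.

\begin{proposition}\label{doubling}
There is an integer $k_0\ge1$, depending only on the a priori data, such that for $0<r\le\rho\le r_1$
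\[
U(\rho)\le C(\rho/r)^{k_0}U(r),\qquad U(r)\ge cr^{k_0},\qquad\int_{\Delta_r}u_1^2\ge cr^{n-1}U(r)^2 .
\]
\end{proposition}

\begin{proof}
Let $\mathcal V$ be the closure in $H^1(\Om)$ of the restrictions of $C_c^\infty(B_R)$, with $R$ small. Integration along vertical lines gives
\[
R^{-2}\int_\Om\phi^2+R^{-1}\int_{\partial\Om}\phi^2\le C\int_\Om|\nabla\phi|^2,\qquad\phi\in\mathcal V .
\]
By the Lax--Milgram lemma there is $v_0\in\mathcal V$ such that $\int_\Om\nabla v_0\cdot\nabla\phi+\int_{\partial\Om}\gamma_1(1+v_0)\phi=0$ for all $\phi\in\mathcal V$, and $\|v_0\|_{L^2(\Om)}\le CR^{1+n/2}$. Lemma \ref{holder} gives $|v_0|\le CR$ in $\Om_{R/2}$. Fix $R$ so that $v=1+v_0$ lies between $1/2$ and $3/2$ there. Then $z=u_1/v$ solves $\operatorname{div}(v^2\nabla z)=0$ in $\Om_{R/2}$, with zero conormal derivative on $\Delta_{R/2}$.

In case (ii), flatten the boundary by $(y_1,y_2)\mapsto(y_1,\varphi(y_1)+y_2)$. In case (i), $v$ is Lipschitz near $0$, and we use
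\[
(y',y_n)\mapsto(y',\varphi(y'))+y_n(\mathbf n*\varrho_{y_n})(y'),\qquad\mathbf n=(-\nabla\varphi,1),
\]
where $\varrho_t$ is a mollifier of radius $t$. Near $0$ this is a $C^{1,1}$ diffeomorphism, and on $y_n=0$ its $y_n$-derivative is normal to $\partial\Om$. So the mixed normal-tangential coefficients of the new equation vanish on $y_n=0$. In both cases even reflection turns $z$ into a solution $Z$ of $\operatorname{div}(\mathcal A\nabla Z)=0$ in a ball $B_{R'}$, $R'\ge c$. The matrix $\mathcal A$ is symmetric and uniformly elliptic, and it is Lipschitz in case (i).

Such a solution satisfies $\sup_{B_{2\rho}}|Z|\le C_*\sup_{B_\rho}|Z|$ for $\rho\le c_*R'$. Here $c_*$ depends only on $n$, $R'$ and the bounds for $\mathcal A$, while $C_*$ depends also on an upper bound for $\sup_{B_{R'}}|Z|/\sup_{B_{c_*R'}}|Z|$. For Lipschitz $\mathcal A$ this is the doubling inequality of Garofalo and Lin \cite{GL}. For $n=2$ and bounded $\mathcal A$, the function $Z$ is a harmonic function composed with a quasiconformal self-map of $B_{R'}$ fixing $0$. Such a map is H\"older continuous and quasisymmetric, with constants controlled by the ellipticity \cite{AIM}, so the inequality follows from the harmonic case.

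The above ratio is at most $C$ by Theorem \ref{lower}. Returning to $u_1$, we get $U(2\rho)\le CU(\rho)$ for $\rho\le r_1$. Iteration gives the first inequality, and then the second, since $U(r_1)\ge c$. Next, Lemma \ref{cauchy} gives
\[
U\Big(\frac r{2K_1+2}\Big)\le C\Big(\sup_{\Delta_{r/2}}|u_1|\Big)^\tau U(r)^{1-\tau},
\]
so that $\sup_{\Delta_{r/2}}|u_1|\ge cU(r)$. By Lemma \ref{holder}, $|u_1|\ge cU(r)$ on a surface ball of radius $cr$ contained in $\Delta_r$. This proves the third inequality.
\end{proof}

To keep $k_0$ out of the final exponent, we need a continuation estimate which respects polynomial growth away from a boundary point.

\begin{lemma}\label{ball}
Let $\ee$ be a unit vector, $k\ge1$ an integer, $0<\rho\le1/2$ and $\ell>0$. Suppose that $v$ is harmonic in $B_1(\ee)$ and
\[
|v(x)|\le(1+|x|/\rho)^k\ \text{ in }B_1(\ee),\qquad|v|\le\rho^{-k}e^{-\ell}\ \text{ in }B_{1/2}(\ee).
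\]
Then $|v(\rho\ee)|\le C(n,k)\,e^{-\ell\rho/3}$.
\end{lemma}

\begin{proof}
Constants in this proof depend on $n,k$. For $0<R\le1$, expand $v$ in homogeneous harmonic polynomials about $R\ee$. The term of degree $j$ is bounded in $B_R(R\ee)$ by $C(1+j)^{n-2}\sup_{B_R(R\ee)}|v|$. So $t\mapsto v(t\ee)$ extends to a holomorphic function $F$ on $\{|t-1|<1\}$, and
\begin{equation}\label{holo}
|F(t)|\le C\Big(1-\frac{|t-R|}R\Big)^{1-n}\Big(1+\frac{2R}\rho\Big)^k\qquad\text{if }|t-R|<R .
\end{equation}
Let $|t-1|\le1-\rho/2$, so that $|t|\ge\Re t\ge\rho/2$. If $|t|^2\ge\rho/4$, use \eqref{holo} with $R=1$ and note that $1/\rho\le4|t|^2/\rho^2$. Otherwise take $R=2|t|^2/\rho$. Then $|t-R|^2\le R^2-|t|^2$, and so $1-|t-R|/R\ge\rho^2/(8|t|^2)$. In both cases
\[
G(t)=(\rho/t)^{2(n+k)}F(t)
\]
satisfies $|G(t)|\le C$. The expansion in $B_{1/2}(\ee)$ gives $|G|\le Ce^{-\ell}$ for $|t-1|\le1/4$. Apply Hadamard's three circles theorem with centre $1$ and radii $1/4$, $1-\rho$, $1-\rho/2$. The weight of the inner circle is
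\[
\frac{\log\big((1-\rho/2)/(1-\rho)\big)}{\log(4-2\rho)}\ge\frac\rho3 ,
\]
and $G(\rho)=v(\rho\ee)$.
\end{proof}

\begin{proposition}\label{decay}
Let $k=k_0+2$, $r>0$ and $A\ge r^k$. If $|w(x)|\le A(1+|x|/r)^k$ in $\Om_{r_0/2}$, then
\[
|w(x)|\le CA(1+|x|/r)^k\exp\big(-cL\,d(x)^{1/\theta}\big)\qquad\text{for }x\in\Om_{r_1}.
\]
\end{proposition}

\begin{proof}
Fix a small radius $R$ depending only on $r_0,M$, take $r_1$ much smaller, and let $x\in\Om_{r_1}$.

In case (i), let $y$ be a boundary point nearest to $x$, let $\ee$ be the inner unit normal at $y$, and put $\Xi(\zeta)=y+R\zeta$. Then $\Xi(B_1(\ee))$ is an interior tangent ball.

In case (ii), identify $\R^2$ with $\mathbb C$ and put $y=(x_1,\varphi(x_1))$, $\ee=1$ and $\Xi(\zeta)=y+iR\zeta^\theta$. Then $\Xi(B_1(\ee))$ lies in the vertical sector with vertex $y$ and opening $\pi\theta=2\arctan(1/M)$, hence above the graph of $\varphi$.

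In either case $\Xi(B_1(\ee))\subset\Om_{r_0/2}$, the function $w\circ\Xi$ is harmonic, and $d\ge c$ on $\Xi(B_{1/2}(\ee))$. The number $t=|x-y|$ satisfies $d(x)\le t\le C|x|$, and $x=\Xi(\rho\ee)$ with $\rho=(t/R)^{1/\theta}\le1/2$. Moreover
\[
|\Xi(\zeta)|\le|x|+t+t(|\zeta|/\rho)^\theta\le C|x|(1+|\zeta|/\rho).
\]
Put $A'=A(1+|x|/r)^k$, so that $A'\ge|x|^k\ge c\rho^k$. Then $|w\circ\Xi|\le CA'(1+|\zeta|/\rho)^k$ in $B_1(\ee)$. By Theorem \ref{small}, $|w\circ\Xi|\le Ce^{-cL}\le CA'\rho^{-k}e^{-cL}$ in $B_{1/2}(\ee)$. Lemma \ref{ball} now gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose $\delta=|\lambda(x_0)|>0$ and define $r$ by \eqref{defr}, with the present value of $r_1$. Then \eqref{sign} holds, and $|\lambda|\le C\rho^\alpha$ on $\Delta_\rho$ for $r\le\rho\le r_1$. We must show that $T=Lr^{1/\theta}$ is at most $C$. We may assume $T\ge1$, and we put $\omega=T^{-\mu\theta/2}\le1$. It suffices to prove that $\omega\ge c$.

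With $k=k_0+2$, define
\[
A_0=r^{1+\alpha}U(r),\qquad A=r^k+A_0+\sup_{r\le\rho\le r_0/2}(r/\rho)^kW(\rho).
\]
Proposition \ref{doubling} gives $r^k\le CA_0$, and Proposition \ref{decay} applies with this $A$.

Let $r\le\rho\le r_1/4$. Since $\partial_\nu w+\gamma_2w=\lambda u_1$ on $\G_I$, Lemma \ref{holder} and Proposition \ref{doubling} give
\[
\rho^\mu[w]_{C^{0,\mu}(\Om_{2\rho})}\le C\big(W(4\rho)+\rho^{1+\alpha}U(4\rho)\big)\le CA(\rho/r)^k .
\]
Given $x\in\Om_\rho$, move it upwards by $T^{-\theta/2}\rho$. The new point $\tilde x$ lies in $\Om_{2\rho}$ and satisfies $L\,d(\tilde x)^{1/\theta}\ge cT^{1/2}$. We estimate $w(x)-w(\tilde x)$ by the last display and $w(\tilde x)$ by Proposition \ref{decay}. This yields
\begin{equation}\label{gain}
W(\rho)\le CA(\rho/r)^k\big(\omega+e^{-c\sqrt T}\big)\le C\omega A(\rho/r)^k .
\end{equation}
For $r_1/4\le\rho\le r_0/2$ we simply have $(r/\rho)^kW(\rho)\le Cr^k\le CA_0$. Hence $A\le CA_0+C\omega A$. Either $\omega\ge c$, and we are done, or $A\le CA_0$. In the second case \eqref{gain} gives $W(r)\le C\omega A_0$, and by \eqref{cacc}
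\begin{gather*}
\int_{\Om_{r/2}}|\nabla w|^2\le Cr^{n-2}\big(W(r)^2+A_0W(r)\big)\le Cr^{n-2}\omega A_0^2,\\
\int_{\Om_{r/2}}|\nabla u_1|^2\le Cr^{n-2}U(r)^2 .
\end{gather*}
Let $\phi\in C_c^\infty(B_{r/2})$ with $0\le\phi\le1$, $\phi=1$ on $B_{r/4}$ and $|\nabla\phi|\le C/r$. Testing the equation of $w$ with $u_1\phi$, we get
\[
\Big|\int_{\partial\Om}\lambda u_1^2\phi\Big|
=\Big|\int_\Om\nabla w\cdot\nabla(u_1\phi)+\int_{\partial\Om}\gamma_2wu_1\phi\Big|
\le C\omega^{1/2}r^{n-2}A_0U(r).
\]
By \eqref{sign} and Proposition \ref{doubling}, the left side is at least $cr^{\alpha+n-1}U(r)^2=cr^{n-2}A_0U(r)$. So $\omega\ge c$ in this case too.
\end{proof}

\subsection{Optimality of the exponents}\label{sub3}

The examples are of Hadamard type, as is the planar one in \cite{ADR}. For $\theta<1$ we concentrate the oscillation at a corner.

\begin{proof}[Proof of Theorem \ref{optimal}]
Let $k$ be a large integer and $r=k^{-\theta}$. Constants are now independent of $k$. We shall construct harmonic functions $\bar u$ and $w_k$, Lipschitz in $\overline\Om$, such that $\bar u$ and $\bar\gamma=-\partial_\nu\bar u/\bar u$ are positive and Lipschitz on $\G_I$, and
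\begin{gather}
\partial_\nu w_k=0,\qquad|w_k|\le C2^{-k}\qquad\text{on }\G_A,\label{e1}\\
|w_k|+r|\nabla w_k|+r^2\operatorname{Lip}(\partial_\nu w_k)\le Cr^{1+\alpha}\qquad\text{on }\G_I,\label{e2}\\
\max_{\G_I}|\partial_\nu w_k|\ge cr^\alpha.\label{e3}
\end{gather}
This suffices. Indeed $g=\partial_\nu\bar u|_{\G_A}$ has positive integral, and $\bar u_k=\bar u+w_k$ solves \eqref{P} with this current and the coefficient
\[
\bar\gamma_k=\bar\gamma-\frac{\partial_\nu w_k+\bar\gamma w_k}{\bar u+w_k}.
\]
The difference $\bar\gamma_k-\bar\gamma$ has supremum norm comparable to $r^\alpha=k^{-\alpha\theta}$ and Lipschitz constant at most $Cr^{\alpha-1}$. So the $\bar\gamma_k$ are positive and bounded in $C^{0,\alpha}$, and we can take $\eps_k=C2^{-k}$.

\emph{The case $\theta=1$.} Let $\Om=\{1/2<|x|<1\}$, with $\G_I$ the outer sphere. Take $\bar u=|x|^{2-n}$, or $\bar u=1-\log|x|$ if $n=2$, and
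\[
w_k=k^{-1-\alpha}\Big(1+\frac k{k+n-2}(2|x|)^{2-n-2k}\Big)\Re(x_1+ix_2)^k .
\]
Properties \eqref{e1}--\eqref{e3} follow by differentiation.

\emph{The case $n=2$, $\theta<1$.} Let $\Om$ be the image of $\{1/2<|\zeta|<1\}$ under the conformal map $z=(1-\zeta)^\theta$, and let $\G_I$ be the image of the unit circle. At the image of $e^{i\phi}$, $0<\phi<2\pi$, the outer normal is $\nu=e^{i(1+\theta)(\phi-\pi)/2}$. The derivative of $\phi$ with respect to arclength is $|d\zeta/dz|=\theta^{-1}|z|^{1/\theta-1}$, which is bounded. So $\G_I$ is a convex curve with a corner of angle $\pi\theta$ at $0$ and with bounded curvature elsewhere. This gives the assertion on $M$.

Take $\bar u=2-\log|z-1|$, which is positive since $|z-1|\le3$. On $\G_I$ we have $-\partial_\nu\bar u=(z-1)\cdot\nu/|z-1|^2$. This function is positive by convexity. It is Lipschitz because both its limits at the corner equal $\sin(\pi\theta/2)$.

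Consider the polynomial with real coefficients
\[
P_k(\zeta)=(4\zeta-1)^2\,\zeta^k\,\frac{(1-\zeta^k)^4}{k^2(1-\zeta)^2},
\]
and set
\[
F_k(\zeta)=P_k(\zeta)+P_k\Big(\frac1{4\zeta}\Big),\qquad G_k(z)=F_k(1-z^{1/\theta}),\qquad w_k=r^{1+\alpha}\Re G_k .
\]
The function $\Re F_k$ is invariant under inversion in the circle $|\zeta|=1/2$, and $|F_k|\le C2^{-k}$ on that circle. This proves \eqref{e1}.

Let $|\zeta|=1$ and $X=k|1-\zeta|$, so that $|z|=rX^\theta$. In the disc of radius $1/k$ about $\zeta$, the first term of $F_k$ is bounded by $C(1+X)^{-2}$ and the second by $C3^{-k}\le C(1+X)^{-2}$. Cauchy's estimates give
\[
|F_k^{(j)}(\zeta)|\le Ck^j(1+X)^{-2},\qquad j=0,1,2 .
\]
As $P_k$ has double zeros at $1$ and $1/4$, we have $F_k'(1)=0$, and therefore also $|F_k'(\zeta)|\le CkX$. Since $|d^j\zeta/dz^j|\le CX/(k|z|^j)$ for $j=1,2$, the chain rule gives on $\G_I$
\[
|G_k|\le C,\qquad|G_k'|\le C\frac{\min\{X^2,1\}}{rX^\theta}\le\frac Cr,\qquad
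|G_k''|\le C\frac{\min\{X^2,1\}}{r^2X^{2\theta}}\le\frac C{r^2}.
\]
In particular $\partial_\nu w_k$ tends to $0$ on both sides of the corner, and \eqref{e2} follows.

Finally, $F_k(e^{-s/k})\to9p(s)$ locally uniformly in $s\in\mathbb C$, where
\[
p(s)=e^{-s}(1-e^{-s})^4s^{-2}=s^2-3s^3+O(s^4).
\]
Fix a small $t>0$ such that $\Re p'(it)=9t^2+O(t^3)$ is not zero. At $\zeta=e^{-it/k}$ the radial derivative of $\Re F_k$ equals $-9k(\Re p'(it)+o(1))$, and $|d\zeta/dz|\ge ck^{\theta-1}$. At the corresponding point of $\G_I$ we thus have $|\partial_\nu w_k|\ge cr^{1+\alpha}k^\theta=cr^\alpha$, which is \eqref{e3}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AE} V. Adolfsson, L. Escauriaza, $C^{1,\alpha}$ domains and unique continuation at the boundary, Comm. Pure Appl. Math. 50 (1997), 935--969.

\bibitem{ABRV} G. Alessandrini, E. Beretta, E. Rosset, S. Vessella, Optimal stability for inverse elliptic boundary value problems with unknown boundaries, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 29 (2000), 755--806.

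\bibitem{ADR} G. Alessandrini, L. Del Piero, L. Rondi, Stable determination of corrosion by a single electrostatic boundary measurement, Inverse Problems 19 (2003), 973--984.

\bibitem{AlE} G. Alessandrini, L. Escauriaza, Null-controllability of one-dimensional parabolic equations, ESAIM Control Optim. Calc. Var. 14 (2008), 284--293.

\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset, S. Vessella, The stability for the Cauchy problem for elliptic equations, Inverse Problems 25 (2009), 123004.

\bibitem{ASV} G. Alessandrini, E. Sincich, S. Vessella, Stable determination of surface impedance on a rough obstacle by far field data, arXiv:1207.5421.

\bibitem{AIM} K. Astala, T. Iwaniec, G. Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.

\bibitem{BBL} L. Baratchart, L. Bourgeois, J. Leblond, Uniqueness results for inverse Robin problems with bounded coefficient, arXiv:1412.3283.

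\bibitem{Bo} L. Bourgeois, About stability and regularization of ill-posed elliptic Cauchy problems: the case of $C^{1,1}$ domains, ESAIM Math. Model. Numer. Anal. 44 (2010), 715--735.

\bibitem{BD} L. Bourgeois, J. Dard\'e, About stability and regularization of ill-posed elliptic Cauchy problems: the case of Lipschitz domains, Appl. Anal. 89 (2010), 1745--1768.

\bibitem{CF} S. Chaabane, I. Feki, Optimal logarithmic estimates in Hardy--Sobolev spaces $H^{k,\infty}$, C. R. Acad. Sci. Paris, Ser. I 347 (2009), 1001--1006.

\bibitem{CFJL} S. Chaabane, I. Fellah, M. Jaoua, J. Leblond, Logarithmic stability estimates for a Robin coefficient in two-dimensional Laplace inverse problems, Inverse Problems 20 (2004), 47--59.

\bibitem{CJ} M. Choulli, A. Jbalia, The problem of detecting corrosion by an electric measurement revisited, arXiv:1309.5901.

\bibitem{DDEMM} G. David, S. Decio, M. Engelstein, S. Mayboroda, M. Michetti, Dimension and structure of the Robin harmonic measure on rough domains, preprint, 2024.

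\bibitem{Fe} I. Feki, Estimates in the Hardy--Sobolev space of the annulus and stability result, Czechoslovak Math. J. 63 (2013), 481--495.

\bibitem{GL} N. Garofalo, F.-H. Lin, Monotonicity properties of variational integrals, $A_p$ weights and unique continuation, Indiana Univ. Math. J. 35 (1986), 245--268.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{J} P. W. Jones, Quasiconformal mappings and extendability of functions in Sobolev spaces, Acta Math. 147 (1981), 71--88.

\bibitem{KM} J. Korevaar, J. L. H. Meyers, Logarithmic convexity for supremum norms of harmonic functions, Bull. London Math. Soc. 26 (1994), 353--362.

\bibitem{Li} Z. Li, Unique continuation for Robin problems with non-smooth potentials, arXiv:2304.04342.

\bibitem{LW} Z. Li, W. Wang, Quantitative unique continuation for Robin boundary value problems on $C^{1,1}$ domains, arXiv:2111.01766.

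\bibitem{Lie} G. M. Lieberman, \emph{Oblique Derivative Problems for Elliptic Equations}, World Scientific, 2013.

\bibitem{Lo} A. Logunov, Nodal sets of Laplace eigenfunctions: polynomial upper estimates of the Hausdorff measure, Ann. of Math. 187 (2018), 221--239.

\bibitem{MR} A. Morassi, E. Rosset, Stable determination of cavities in elastic bodies, Inverse Problems 20 (2004), 453--480.

\bibitem{S06} E. Sincich, Stable determination of the surface impedance of an obstacle by far field measurements, SIAM J. Math. Anal. 38 (2006), 434--451.

\bibitem{S14} E. Sincich, Smoothness dependent stability in corrosion detection, arXiv:1406.5907.

\end{thebibliography}
\end{document}
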